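# Apartment-preserving maps of shadow spaces of thick buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pankov conjectured that a bijection of a Grassmannian of a building that sends shadows of apartments to shadows of apartments is a collineation. He proved this for the classical spherical types. We prove it for every thick building of finite rank, including the exceptional and non-spherical types. For irreducible buildings we also treat flags of arbitrary type and maps that are not surjective. In the 2-spherical case all such maps are induced by embeddings of buildings, except for non-surjective maps of projective spaces.

## 1. Results

Let $(W,S)$ be an irreducible Coxeter system with $S$ finite. Let $\Delta$ be a thick building of this type, viewed as a set of chambers with Weyl distance $\delta$. We always use the complete system of apartments.

Fix $\emptyset\ne J\subseteq S$ and put $K=S\setminus J$. The *points* of the shadow space $\Delta_J$ are the $K$-residues, that is, the flags of type $J$. A *line of type* $j\in J$ is the set of points meeting a given $j$-panel. Write $d(x,y)$ for the least length of a gallery from $x$ to $y$. Distinct points are collinear exactly when $d(x,y)=1$. The *shadow* $P(\Sigma)$ of an apartment $\Sigma$ is the set of points meeting it.

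Grassmannians are the case $|J|=1$. For them irreducibility is no restriction, since components of the diagram that miss $J$ do not affect points, lines or shadows.

A map between shadow spaces is *apartment-preserving* if it is injective and maps every shadow onto a shadow. Nothing is assumed about preimages. For spaces of the same spherical type injectivity is automatic, because any two points lie in a shadow and all shadows have the same finite size.

An *embedding* $\varphi:\Delta\to\Delta'$ is a map of chambers with $\delta'(\varphi c,\varphi e)=\pi(\delta(c,e))$ for a fixed diagram automorphism $\pi$. If $\pi(J)=J$, it induces an apartment-preserving map $\Delta_J\to\Delta'_J$.

Call $(W,J)$ *projective* if $W$ has type $A_n$, $n\ge2$, and $J$ is a single end node. Recall that $W$ is *2-spherical* if $st$ has finite order for all $s,t\in S$. This includes all spherical types and all affine types except $\tilde A_1$.

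**Theorem 1.** *Let $\Delta,\Delta'$ be thick buildings of the same irreducible type $(W,S)$, and let $f:\Delta_J\to\Delta'_J$ be apartment-preserving.*

*(a) We have $d(fx,fy)=d(x,y)$ for all points $x,y$.*

*(b) Suppose that $f$ is surjective or that $(W,J)$ is not projective. Then three distinct points lie on a line if and only if their images do. In particular, a surjective $f$ is a collineation.*

*(c) Under the hypothesis of (b), if $W$ is 2-spherical, then $f$ is induced by a unique embedding $\Delta\to\Delta'$. It is an isomorphism if $f$ is surjective.*

For non-spherical buildings the types need not agree.

**Theorem 2.** *Let $\Delta,\Delta'$ be thick irreducible non-spherical buildings of arbitrary types. Every apartment-preserving map $\Delta_J\to\Delta'_{J'}$ preserves, in both directions, collinearity of pairs and the property that three points lie on a line. If it is surjective, it is a collineation.*

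### Previous results

Pankov [P1] states the conjecture and proves it for types $C_n$ and $D_n$, following his work on type $A_n$ and on symplectic buildings [P2]. His monograph [P3] describes the apartment-preserving maps of Grassmannians of types $A_n,C_n,D_n$, including non-bijective ones. (These works also cover the dual polar spaces of type $D$. Those have two-point lines and are not shadow spaces of thick buildings.)

Abramenko and Van Maldeghem [AV2, Proposition 5.6] settled the case of chambers, $J=S$, for all types and all apartment systems. Pankov notes that their method does not apply to Grassmannians [P3, §1.4]. For exceptional Grassmannians, Busch and Van Maldeghem [BV, Proposition 6.1] prove rigidity under a different hypothesis, namely that a surjection preserves opposition and non-opposition.

### What is new

Theorem 1(b) proves Pankov's conjecture for all thick buildings of finite rank. To my knowledge, the following cases had not been treated before:

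- the Grassmannians of types $E_6,E_7,E_8,F_4$;
- the Grassmannians of non-spherical buildings;
- general partial flags.

The proof uses no classification of buildings. It studies triples of apartments such that no point lies in exactly one of their shadows. This condition is analogous to the three-chamber criterion for adjacency in [AV1]. In the spherical case we also use Pankov's idea of counting inexact subsets.

## 2. Preliminaries

We regard a root $\alpha$ of an apartment $\Sigma$ as a set of chambers. For a residue $R$ meeting $\Sigma$, the *sign* $\alpha(R)$ is $+$ if $R\cap\Sigma\subseteq\alpha$, and $-$ if $R\cap\Sigma\subseteq-\alpha$. Otherwise it is $0$, and $R$ *lies on the wall* of $\alpha$. A wall *separates* two residues if they have opposite non-zero signs. Put
$$N_\alpha=\{x\in P(\Sigma):\alpha(x)=+\}.$$

A *tripod* is a triple of apartments
$$\Sigma_1=D\cup E,\qquad \Sigma_2=D\cup F,\qquad \Sigma_3=E\cup F,$$
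where $D,E,F$ are pairwise disjoint roots with a common wall.

We use the following standard facts; see [AB, Chapters 2–5] and, for (B4), [AV2, §3].

**(B1)** The *product* $RT=\operatorname{proj}_RT$ of two residues is a residue contained in $R$. If $R,T$ meet $\Sigma$, so does $RT$. Its sign $\alpha(RT)$ is $\alpha(R)$ if that is non-zero, and $\alpha(T)$ otherwise. Chambers are the residues with no zero sign. A chamber $c\in\Sigma$ lies in $R$ exactly when $\alpha(c)=\alpha(R)$ whenever $\alpha(R)\neq0$.

**(B2)** If $R,T$ meet $\Sigma$, then $d(R,T)$ is attained by a gallery in $\Sigma$. Such a gallery crosses exactly the walls separating $R$ and $T$, once each.

**(B3)** Apartments are convex. For distinct apartments $\Sigma,\Sigma_1$, let $\Gamma$ be the set of roots of $\Sigma$ that are $\le0$ on every residue meeting both apartments. A residue meeting $\Sigma$ meets $\Sigma_1$ if and only if every $\gamma\in\Gamma$ is $\le 0$ on it. Thus $\Gamma\neq\emptyset$ and
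$$\Sigma\cap\Sigma_1=\bigcap_{\gamma\in\Gamma}(-\gamma),\qquad P(\Sigma)\setminus P(\Sigma_1)=\bigcup_{\gamma\in\Gamma}N_\gamma .$$
If the apartments share a chamber, every residue meeting both contains a common chamber.

**(B4)** Let $p$ be a panel on the wall of a root $D$ of $\Sigma_1$, and let $c\in p\setminus\Sigma_1$. Then there is a tripod as above with $c\in F$. Also, if $\Sigma_1\cap\Sigma_2$ is a root $D$, then $(\Sigma_1\setminus D)\cup(\Sigma_2\setminus D)$ is an apartment forming a tripod with $\Sigma_1,\Sigma_2$.

**(B5)** Let $V$ be the faithful geometric representation of $W$, with simple roots $\alpha_s$. Define $\lambda\in V^*$ by $\lambda(\alpha_s)=1$ for $s\in J$ and $\lambda(\alpha_s)=0$ otherwise. Then $P(\Sigma)$ is identified with $W\lambda$, and signs are given by evaluation on root vectors. By irreducibility, the orbit of any root spans $V$. If all four chamber sets $\pm\beta\cap\pm\gamma$ are non-empty, the reflections in $\beta,\gamma$ generate a finite dihedral reflection group of the plane spanned by $\beta,\gamma$.

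**(B6)** Intersections of parabolic subgroups are parabolic. If $I\subset S$ and $s\in S\setminus I$, then $W_I\cap sW_Is$ is generated by the elements of $I$ commuting with $s$.

**Lemma 1.** *If $T\subseteq P(\Sigma)$ is contained in no wall, some product of points of $T$ is a chamber. Every $N_\alpha$ is non-empty, and every chamber of $\Sigma$ is a product of points of $P(\Sigma)$. Consequently a root is determined by its signs on points, and $P(\Sigma)\subseteq P(\Sigma_1)$ implies $\Sigma=\Sigma_1$.*

*Proof.* Take a product $R$ of points of $T$ whose rank as a residue is least. If $\alpha(R)=0$, choose $x\in T$ with $\alpha(x)\ne0$. Then $Rx\subsetneq R$, a contradiction. So $R$ is a chamber.

By (B5), no wall contains $W\lambda$. Reflecting if necessary, we get $N_\alpha\neq\emptyset$. Moreover some chamber is a product of points, and by transitivity of $W$ every chamber is. The last two claims follow from (B1). ∎

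**Lemma 2.**

*(i) Two distinct points lie on at most one line, and each line has a unique type.*

*(ii) Three distinct pairwise collinear points lie on a line if and only if no shadow contains all three.*

*(iii) For $j\in J$ let $K_j=\{k\in K:kj=jk\}$. The $K_j$-residues correspond bijectively to the pairs $(x,L)$ with $x\in L$ and $L$ a line of type $j$. Such a residue meets $\Sigma$ exactly when $P(\Sigma)$ contains $x$ and a second point of $L$.*

*Proof.* Let $p,p'$ be panels of types $j,j'\in J$ meeting a point $x$ in chambers $c,c'$, and let $L,L'$ be their lines. Put $w=\delta(c,c')\in W_K$. Then $\ell(jw)=\ell(wj')=\ell(w)+1$. By the exchange condition, either $\ell(jwj')=\ell(w)+2$ or $jw=wj'$.

In the first case, for $e\in p\setminus\{c\}$ and $e'\in p'\setminus\{c'\}$ we have $\delta(e,e')=jwj'\notin W_K$, and $c$ lies on a minimal gallery from $e$ to $e'$. Hence $L\cap L'=\{x\}$, and any $y\in L$ and $z\in L'$ lie in a common shadow with $x$.

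In the second case $j=j'$, since $w\in W_K$. For $e'\in p'\setminus\{c'\}$ we have $\delta(c,e')=jw$, so some $e\in p$ satisfies $\delta(e,e')=w$. Thus $L'\subseteq L$, and $L=L'$ by symmetry.

This proves (i) and the "if" part of (ii). By (B6), $jw=wj$ is equivalent to $w\in W_{K_j}$, which gives the bijection in (iii).

Finally let $x,y$ be distinct points of $L\cap P(\Sigma)$. By (B2) and (i), $L$ is defined by a panel containing chambers $c\in x\cap\Sigma$ and $e\in y\cap\Sigma$. This gives the rest of (iii). The retraction onto $\Sigma$ centred at $c$ fixes $P(\Sigma)$ and maps $L\setminus\{x\}$ to $y$. So $L\cap P(\Sigma)=\{x,y\}$, which completes (ii). ∎

## 3. Maps of a single apartment

Call a bijection $g:P(\Sigma)\to P(\Sigma')$ *sign-preserving* if for every root $\alpha$ of $\Sigma$ there is a root $\alpha'$ of $\Sigma'$ with $\alpha'(gx)=\alpha(x)$ for all $x$. The two apartments may have different irreducible types.

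**Lemma 3.** *Let $g$ be sign-preserving.*

*(i) The map $g$ preserves collinearity in both directions.*

*(ii) If both sides have the same $(W,S,J)$, then $g$ preserves $d$.*

*(iii) If in addition $W$ is 2-spherical, then $g$ is induced by an isomorphism $\Sigma\to\Sigma'$ whose diagram automorphism preserves $J$.*

*Proof.* By Lemma 1, the map $\alpha\mapsto\alpha'$ is well defined and injective, and it induces an injection $\iota$ on walls. Call the walls in its image *old*. For $I\subseteq S$, an *$I$-wall* is a wall separating two $s$-adjacent chambers for some $s\in I$. The $J$-walls are exactly the walls separating two collinear points.

(i) By (B2), $d(gx,gy)\ge d(x,y)$. If $gx,gy$ are collinear, then so are $x,y$, and the two separating walls correspond. In particular, every $J'$-wall of $\Sigma'$ is old.

If $d(gx,gy)\ge2$, the first and last walls crossed by a shortest gallery from $gx$ to $gy$ are distinct $J'$-walls. Both are old, so $d(x,y)\ge2$. This proves (i), and shows that $\iota$ maps the $J$-walls onto the $J'$-walls.

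(ii) By (B2) it suffices to show that every wall is old. Write a chamber of $\Sigma'$ as $c'=(gx_1)\cdots(gx_r)$ and put $\psi(c')=x_1\cdots x_r$. By (B1),
$$\alpha(\psi c')=\alpha'(c')\quad\text{for all }\alpha .$$
So $\psi(c')$ is a chamber and depends only on $c'$.

The map $\psi$ is surjective: a chamber $x_1\cdots x_r$ is the image of any chamber of $\Sigma'$ in $(gx_1)\cdots(gx_r)$. Moreover, every pair of adjacent chambers of $\Sigma$ is the image of an adjacent pair. Indeed, a minimal gallery between preimages crosses exactly one old wall, and we take the step that crosses it.

Choose $I\supseteq J$ maximal such that $\iota$ maps the $I$-walls onto the $I$-walls. By maximality, $I$ contains every generator conjugate to one of its elements. Hence the set $b(c)$ of $I$-walls bounding a chamber $c$ has exactly $|I|$ elements. The displayed identity gives $b(c')\subseteq\iota(b(\psi c'))$, so by counting
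$$b(c')=\iota(b(\psi c')).\tag{1}$$

Suppose $I\neq S$. Obtain $I^+$ from $I$ by adding every generator that fails to commute with some element of $I$. By irreducibility, $I^+\ne I$.

Let $s\notin I$ and let $c_1,c_2$ be distinct $s$-adjacent chambers. Then $b(c_1)\ne b(c_2)$ exactly when $sIs\neq I$, that is, when $s\in I^+$. So a wall that is not an $I$-wall is an $I^+$-wall exactly when it separates adjacent chambers with different values of $b$.

By (1), such a pair in $\Sigma'$ has distinct images under $\psi$. Its wall is therefore old, and the images form such a pair in $\Sigma$. Conversely, such a pair in $\Sigma$ lifts to such a pair in $\Sigma'$. Hence $\iota$ maps the $I^+$-walls onto the $I^+$-walls, contradicting maximality. Thus $I=S$.

(iii) Now $\psi^{-1}$ is an isomorphism of chamber graphs, and by (B1) it induces $g$.

Given a chamber $c$ and $s\ne t$ in $S$, consider the chambers that are nearer to each of $cs$ and $ct$ than to $c$. The unique one nearest to $c$ is the chamber opposite $c$ in its finite $\{s,t\}$-residue. That residue is the union of the minimal galleries between these two chambers. So $\psi^{-1}$ preserves residues of rank two.

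Let $\pi_c$ be the permutation of edge types induced at $c$. Then $\pi_{cs}(s)=\pi_c(s)$, and $\pi_{cs}\{s,t\}=\pi_c\{s,t\}$ for all $t\ne s$. Thus $\pi_c$ is independent of $c$. It preserves the sizes of rank two residues, so it is a diagram automorphism. It preserves $J$ because $\psi^{-1}$ induces a bijection on points. ∎

## 4. Recognizing tripods

A *weak tripod* is a triple of distinct apartments $\Sigma_1,\Sigma_2,\Sigma_3$ such that no point lies in exactly one of the shadows $P_i=P(\Sigma_i)$. For a weak tripod put
$$D=\Sigma_1\cap\Sigma_2,\quad E=\Sigma_1\cap\Sigma_3,\quad F=\Sigma_2\cap\Sigma_3,$$
$$X=P_1\setminus P_3,\quad Y=P_1\setminus P_2 .$$
The sets $X,Y$ are disjoint, and they are non-empty by Lemma 1. For a tripod, (B3) gives
$$X=N_D,\qquad Y=N_E=N_{-D}\qquad\text{in }\Sigma_1.\tag{2}$$
By (2) and its symmetric versions, every tripod is a weak tripod.

**Lemma 4.** *In a weak tripod, $D,E,F$ are pairwise disjoint. If they are all roots, the triple is a tripod.*

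*Proof.* Suppose a chamber $c$ lies in all three apartments. The retraction onto $\Sigma_1$ centred at $c$ fixes $P_1$ and maps each of $P_2,P_3$ bijectively onto $P_1$. So it maps the set $P_2\setminus P_1=P_3\setminus P_1$ onto $Y$ and also onto $X$, which is impossible.

Now let $D,E,F$ be roots. By (B4), $\Sigma^*=(\Sigma_1\setminus D)\cup(\Sigma_2\setminus D)$ is an apartment. The set $\Sigma^*\cap\Sigma_3=E\cup F$ is convex, so some $e\in E$ is adjacent to a chamber of $F$. Their panel lies on the common wall of $\Sigma_1\setminus D$, $\Sigma_2\setminus D$ and $D$. Hence $e$ is adjacent to some $c\in D$.

The roots $D$ and $\Sigma_1\setminus E$ both contain $c$ but not $e$, so they are equal. Thus $\Sigma_1=D\cup E$. The other two equalities follow by symmetry. ∎

### 4.1. Infinite Coxeter groups

**Lemma 5.** *If $W$ is infinite, then $P(\Sigma)$ is not covered by finitely many walls.*

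*Proof.* Suppose it is. Call an intersection of one or more root hyperplanes in $V^*$ a *flat*. Finite unions of flats are closed under finite intersections. Being Zariski closed, they satisfy the descending chain condition. So there is a smallest such union containing $W\lambda$. Write it irredundantly as $U_1\cup\dots\cup U_r$. Then $W$ permutes the $U_i$, and each $U_i$ meets $W\lambda$.

The pointwise stabilizer of $U_1\cap W\lambda$ is parabolic by (B6). It is proper, contains a reflection, and has finitely many conjugates. We may therefore choose $\emptyset\ne I\subsetneq S$ of least size such that $W_I$ has finitely many conjugates.

Choose $s\notin I$ that does not commute with all of $I$. The group $W_I\cap sW_Is$ also has finitely many conjugates. By (B6) and minimality it is trivial.

Let $H$ be the subgroup of $W_I$ normalizing $sW_Is$. It has finite index in $W_I$. Work in the geometric representation of $W_{I\cup\{s\}}$, and let $\mu$ be the functional with $\mu(\alpha_s)=1$ and $\mu(\alpha_t)=0$ for $t\in I$. Its stabilizer is $W_I$. The group $H$ preserves the span of the roots of $sW_Is$, which is $\ker(s\mu)$. So $H$ acts on the line $\mathbb R\,s\mu$.

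An element acting by a positive scalar fixes $s\mu$, because an orbit meets a closed chamber of the Tits cone only once. Such an element lies in $W_I\cap sW_Is=1$. Hence $|H|\le2$, and $W_I$ is finite.

It follows that $\alpha_t$, for $t\in I$, has a finite $W$-orbit. This orbit spans the faithful representation $V$, so $W$ is finite, a contradiction. ∎

**Proposition 6.** *If $W$ is infinite, every weak tripod is a tripod.*

*Proof.* We first show, for roots $\beta,\gamma$ of one apartment, that
$$N_\beta\cap N_\gamma=\emptyset\ \Longrightarrow\ \beta\cap\gamma=\emptyset\ \text{ or }\ (-\beta)\cap(-\gamma)=\emptyset.\tag{3}$$
Neither root contains the other, because $N_\beta,N_\gamma$ are non-empty and disjoint. So if the conclusion fails, all four sets $\pm\beta\cap\pm\gamma$ are non-empty, and the two reflections generate a finite dihedral group $G$. By Lemma 5, some point lies on no wall of $G$. Since $G$ is transitive on its sectors, some $G$-translate of this point lies in $N_\beta\cap N_\gamma$. This proves (3).

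Now take a weak tripod. Let $\Gamma$ and $\Lambda$ be the sets of roots of $\Sigma_1$ given by (B3) for $\Sigma_2$ and $\Sigma_3$ respectively. Then
$$Y=\bigcup_{\gamma\in\Gamma}N_\gamma,\qquad X=\bigcup_{\beta\in\Lambda}N_\beta .$$

For $\beta\in\Lambda$ we have $N_\beta\subseteq X\subseteq P_1\cap P_2$. No wall contains $N_\beta$. Otherwise that wall, its image under the reflection in $\beta$, and the wall of $\beta$ would cover $P_1$, contrary to Lemma 5. By Lemma 1 and (B1), $D\neq\emptyset$. Similarly $E\ne\emptyset$.

Take a shortest gallery $c_0,\dots,c_r$ in $\Sigma_1$ from $D$ to $E$. By Lemma 4, $r\ge1$. Let $\gamma_0$ be the root containing $c_1$ but not $c_0$, and let $\beta_0$ be the root containing $c_{r-1}$ but not $c_r$. Convexity gives $D\subseteq-\gamma_0$ and $E\subseteq-\beta_0$. By the last sentence of (B3), $\gamma_0\in\Gamma$ and $\beta_0\in\Lambda$. In particular $N_{\beta_0}\cap N_{\gamma_0}=\emptyset$.

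We claim that $-\gamma_0\subseteq\beta_0$. If $r=1$, these roots are equal. If $r\ge2$, then $c_1\in\beta_0\cap\gamma_0$, and the claim follows from (3). Hence $N_{-\gamma_0}\subseteq N_{\beta_0}\subseteq X$.

Every $\gamma\in\Gamma$ therefore satisfies $N_\gamma\cap N_{-\gamma_0}=\emptyset$. By (3), either $\gamma\subseteq\gamma_0$ or $\gamma_0\subseteq\gamma$. In the second case $\gamma$ contains $c_1$ but not $c_0$, so $\gamma=\gamma_0$. Thus
$$D=\bigcap_{\gamma\in\Gamma}(-\gamma)=-\gamma_0$$
is a root. By symmetry so are $E$ and $F$, and Lemma 4 applies. ∎

### 4.2. Finite Coxeter groups

Call $(W,J)$ *special* if it occurs in the following table. The collinearity graph of a shadow is then the edge graph of the stated polytope, and the automorphism group of this graph is $W$.

| Type | $J$ | Polytope |
|---|---|---|
| $A_n$, $n\ge2$ | an end node | simplex |
| $C_n$, $n\ge2$ | the points of the polar space | cross-polytope |
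| $C_n$, $n\ge3$ | the maximal singular subspaces | cube |
| $I_2(m)$, $m\ge5$ | one node | $m$-gon |

**Lemma 7.** *If $W$ is finite and $N_\beta\subseteq N_\alpha$ for two distinct roots, then $(W,J)$ is special.*

*Proof.* Identify $V$ with $V^*$. Since $N_\beta\neq\emptyset$, we have $\beta\ne-\alpha$, so $\alpha,\beta$ span a plane $U$. The roots in $U$ give a parabolic dihedral subgroup of order $2m$. Its walls cut $U$ into $2m$ sectors, whose boundary rays fall alternately into two orbits.

The orthogonal projection $Q$ of $W\lambda$ to $U$ spans $U$ and is invariant under this subgroup. It misses the wedge $\{\beta>0,\ \alpha\le0\}$, which contains an open sector and one of its boundary rays. Hence

> all non-zero vectors of $Q$ lie on a single orbit of rays.

Since $Q$ spans $U$, we have $m\ge3$. In rank two we get $|J|=1$, so the pair is special. Assume now that the rank is at least three.

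*Case 1: $m$ is odd.* Opposite rays lie in different orbits, so $Q$ contains no two opposite non-zero vectors. Thus $-1\notin W$, and $W$ has type $A_n$, $D_n$ or $E_6$. In these types all parabolic subgroups of type $A_2$ are conjugate.

If $(W,J)$ is not projective, there is a subdiagram $I$ such that $(I,J\cap I)$ is one of the following:

- $A_k$, $k\ge2$, with its two ends, if $|J|\ge2$;
- $A_3$ with its middle node, if $J$ is a single node that is not a leaf;
- $D_k$, $k\ge4$, with the end of its long arm, if $J$ is a single leaf of a branched diagram.

In each case the opposition involution of $I$ preserves $J\cap I$. So the projection of $W_I\lambda$ to the span of the roots of $W_I$ is centrally symmetric, and it spans that space. Its further projection to the plane of an edge of $I$ contains two opposite non-zero vectors. By conjugacy so does $Q$, a contradiction.

*Case 2: $m$ is even.* Then $m=4$ and $W$ has type $C_n$ or $F_4$. In the usual coordinates $W$ contains all signed permutations, and after conjugation $U=\langle e_1,e_2\rangle$. The two orbits of rays are the axes and the diagonals.

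So either every vector of $W\lambda$ has just one non-zero coordinate, or every vector has all its coordinates equal in absolute value. For $C_n$ these are the cross-polytope and the cube. For $F_4$ neither is possible, since $e_1$ and $\frac12(1,1,1,1)$ lie in the same orbit. ∎

## 5. Proofs of the theorems

Let $f$ be as in Theorem 1 or Theorem 2. For each apartment $\Sigma$, let $\Sigma'$ be the apartment with $P(\Sigma')=f(P(\Sigma))$. It is unique by Lemma 1. Since $f$ is injective, the assignment $\Sigma\mapsto\Sigma'$ is injective and takes weak tripods to weak tripods.

### Step 1. Outside the special cases, tripods go to tripods

If the target is non-spherical, this is Proposition 6. So assume that both buildings have the same finite type.

Following Pankov, call a subset of $P(\Sigma)$ *inexact* if it lies in a second shadow. By (B3) and (B4), the inexact subsets are those that miss some $N_\alpha$. Their number is therefore the same in $P(\Sigma)$ and $P(\Sigma')$. As $f$ takes inexact subsets to inexact subsets, it induces a bijection between them. Taking complements of maximal inexact subsets gives:

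> $(*)$ The map $f$ takes the inclusion-minimal sets among the $N_\alpha$ of $\Sigma$ bijectively to those of $\Sigma'$.

Suppose $(W,J)$ is not special. By Lemma 7, every $N_\alpha$ is minimal. If $\Sigma_1\cap\Sigma_2$ is a root, $(*)$ gives $P(\Sigma_1')\setminus P(\Sigma_2')=N_\gamma$ for some root $\gamma$. By Lemma 7 again, the set $\Gamma$ in (B3) for this pair is $\{\gamma\}$. So $\Sigma_1'\cap\Sigma_2'$ is a root. Lemma 4 now shows that tripods go to tripods.

### Step 2. The map $f$ is sign-preserving on every shadow

Outside the special cases, every root occurs as $D$ in a tripod by (B4). The claim follows by applying (2) to this tripod and its image.

In the special cases it suffices to show that $f:P(\Sigma)\to P(\Sigma')$ is an isomorphism of collinearity graphs, since these graphs have automorphism group $W$. The arguments for the cube and the cross-polytope are adapted from [P1].

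*Simplex.* The graph is complete.

*Cube.* The minimal $N_\alpha$ are the faces of codimension two. Two vertices at distance $i$ lie in $\binom{n-i}{2}$ of them. This number detects $i=1$, and $(*)$ applies.

*Polygon.* The minimal $N_\alpha$ are the arcs of $h=\lfloor (m-1)/2\rfloor\ge2$ consecutive vertices. Two vertices at distance $i$ lie in $\max(h-i,0)$ of them. Again $(*)$ applies.

*Cross-polytope.* Each point of a shadow has a unique non-collinear *partner* in that shadow. Let $x,y$ be partners. The wall with sides $\{x\}$ and $\{y\}$ gives a tripod, whose image has shadows
$$M\cup\{fx,fy\},\qquad M\cup\{fx,z\},\qquad M\cup\{fy,z\}.$$
Suppose $fx,fy$ are not partners in the first shadow, and let $u\in M$ be the partner of $fx$. Then $u$ is collinear with $z$, by the second shadow. So $u$ has no partner in the third shadow, a contradiction. Thus partners go to partners, as required.

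Any two points lie in a shadow. Lemma 3 therefore shows that $f$ preserves collinearity of pairs in both directions, and it proves Theorem 1(a).

### Step 3. Lines

Suppose three distinct points $fx,fy,fz$ lie on a line. Then $x,y,z$ are pairwise collinear. No shadow contains all three, since none contains their images. By Lemma 2(ii), they lie on a line.

Conversely, let $x,y,z$ be distinct points of a line.

*Outside the special cases.* Take chambers of $x,y,z$ in a common panel. By (B4) there is a tripod whose roots $D,E,F$ contain these chambers, in this order. Then $x\notin P_3$, $y\notin P_2$ and $z\notin P_1$.

The image is a tripod, with roots $D',E',F'$. By (2), its wall separates $fx$ from $fy$ in $\Sigma_1'$, and $fx$ from $fz$ in $\Sigma_2'$. As $fx,fy$ are collinear, some panel $p$ on this wall contains a chamber $c\in fx\cap D'$ and a chamber of $fy$. As $fx,fz$ are collinear, the reflection of $\Sigma_2'$ in this wall sends $fx$ to $fz$. So $fz$ contains the mirror image of $c$, which lies in $p$. All three images meet $p$, and hence lie on a line.

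*Cube and polygon.* No shadow contains three pairwise collinear points, so Lemma 2(ii) applies to the images.

*Cross-polytope.* Take a shadow containing $x,y$, and obtain $T$ by deleting their two partners. Then $z$ is collinear with every point of $T$, so $fz$ is collinear with every point of $f(T)$. The set $f(T)$ contains bases of two maximal singular subspaces whose intersection is the line through $fx,fy$. (They coincide if $n=2$.) By maximality, $fz$ lies in both.

*Simplex, with $f$ surjective.* This case is known (see [HK], [P3]); we include the argument. Here $f$ is a bijection of $n$-dimensional projective spaces. By the first paragraph of this step, it maps subspaces to subspaces. If $fx,fy,fz$ were not on a line, we could extend them to a base. Its preimage consists of $n+1$ dependent points and spans a proper subspace. The image of that subspace is a proper subspace containing a base, a contradiction.

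A line consists of any two of its points together with all points lying on a line with both. So a surjective $f$ is a collineation. This proves Theorem 1(b) and Theorem 2.

### Step 4. Extension to chambers

We prove Theorem 1(c) by induction on $|K|$.

By (b), the image of each line $L$ lies in a unique line $f_*L$, and $f_*$ is injective. By Lemma 3(iii), on each shadow $f$ is induced by an isomorphism $\Sigma\to\Sigma'$ with a diagram automorphism $\pi_\Sigma$ preserving $J$.

If $L$ has type $j$ and has two points in $P(\Sigma)$, then $f_*L$ has type $\pi_\Sigma(j)$. For any two lines, some shadow contains two points of each: choose an apartment meeting a defining panel of each line. Hence the type of $f_*L$ depends only on the type of $L$, and $\pi_\Sigma|_J$ is independent of $\Sigma$. After relabelling $\Delta'$ by one of the $\pi_\Sigma$, we may assume that $f_*$ preserves types.

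If $K=\emptyset$, then $f$ is a map of chambers that restricts to a type-preserving isomorphism on every apartment. So it is an embedding, and an isomorphism if it is surjective.

Otherwise, by irreducibility, choose $j\in J$ with $K_j\ne K$, and put $J_1=S\setminus K_j$. By Lemma 2(iii), the rule
$$f_1(x,L)=(fx,f_*L)$$
defines an injection $\Delta_{J_1}\to\Delta'_{J_1}$. It maps shadows onto shadows, because on each shadow $f$ is an isomorphism of collinearity graphs that preserves the types of lines. If $f$ is surjective, then it is a collineation, so $f_1$ is surjective too.

Since $|J_1|\ge2$, the pair $(W,J_1)$ is not projective. By induction, $f_1$ is induced by an embedding $\varphi$, which is an isomorphism if $f$ is surjective. By construction, $\varphi$ maps the chambers of each point $x$ into $fx$. As $f$ is injective, the diagram automorphism of $\varphi$ preserves $J$. So $\varphi$ induces $f$.

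Finally, embeddings preserve products, and every chamber is a product of points by Lemma 1. Hence $\varphi$ is unique. ∎

## 6. The restrictions are necessary

**The projective exception.** Map the seven points of the Fano plane injectively into a non-degenerate conic of $\mathrm{PG}(2,7)$. Triangles go to triangles, but no line goes into a line.

**Equal types in the spherical case.** Consider the identity map from the points of a symplectic polar space of rank at least two to the ambient projective space. It is an apartment-preserving bijection but not a collineation. So Theorem 2 fails for spherical buildings.

**2-sphericity in Theorem 1(c).** Let $W$ be the free product of three groups of order two, let $J=S$, and let every panel have three chambers. The chamber graph is a tree of triangles, with three triangles at each vertex. Apartments are the connected subgraphs that use exactly one edge of each triangle at each of their vertices. So every graph automorphism preserves apartments. Take one that fixes one of the three branches at a vertex pointwise and exchanges the other two. It induces no global permutation of types, so it is not an embedding.
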